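# A short proof of the Bandt–Barnsley theorem on cutting away overlaps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bandt and Barnsley showed that a weakly separated self-similar set of finite overlap type is a graph-directed set with the open set condition. We give a self-contained proof in three short steps, with no overlap graph or recursive algorithm. The open sets are Voronoi regions inside one fixed set, the fast basin of the attractor. We also settle the role of weak separation, which the original proof uses but regards as a consequence of finite overlap type. It is not a consequence, and the conclusion of the theorem fails whenever it is absent.

## 1. Introduction

### Definitions and the theorem

Let $F=\{f_1,\dots,f_m\}$ be a set of similitudes of $\mathbb R^d$ with common ratio $r\in(0,1)$, and let $A=\bigcup_i f_i(A)$ be its attractor. Let $F^n$ be the set of $n$-fold compositions, with equal maps counted once. Put $F^0=\{\mathrm{id}\}$ and $F^*=\bigcup_{n\ge0}F^n$. A *piece* is a set $f(A)$ with $f\in F^*$. Every nonempty relatively open subset of $A$ contains a piece.

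A *neighbor map* is an isometry $f^{-1}g$ with $f,g\in F^n$ for some $n$. Put
$$H=\{\text{neighbor maps } h \text{ such that } A\cap h(A)\text{ contains a piece}\}.$$
The system $F$ has *finite overlap type* if $H$ is finite. It satisfies the *weak separation condition* (WSC) if $\mathrm{id}$ is isolated among the neighbor maps. Allowing all $f,g\in F^*$ gives the same WSC, because the ratio of $f^{-1}g$ is an integer power of $r$.

A *graph-directed representation* of $A$ is a finite list of nonempty compact sets $B_k\subseteq A$, with $B_1=A$, together with equations
$$B_k=\bigcup_{f\in F_k}f(B_{j(f,k)}),\qquad F_k\subseteq F.\tag{1}$$
It satisfies the *open set condition* (OSC) if there are nonempty open sets $U_k\subseteq\mathbb R^d$ such that, for each $k$, the sets $f(U_{j(f,k)})$, $f\in F_k$, are pairwise disjoint subsets of $U_k$.

**Theorem 1 (Bandt and Barnsley [2, Theorem 1]).** *If $F$ has finite overlap type and satisfies the WSC, then $A$ has a graph-directed representation with the OSC.*

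The proof gives at most $2^{\#H}$ equations, and bounded open sets with $U_k\cap B_k\ne\emptyset$.

The statement printed in [2] does not list the WSC. Section 1 of that paper asserts that it follows from finite overlap type, and the proof in Section 6 then uses it: "For Theorem 1 we assumed that $F$ fulfils the WSC." The usual finite type conditions do imply the WSC, so for them no extra hypothesis is needed (Proposition 3 below). Finite overlap type alone does not imply it.

**Theorem 2.**

*(a) If $F$ has finite overlap type and $A$ has a graph-directed representation with the OSC, then $F$ satisfies the WSC.*

*(b) For almost every $t\in(0,\frac12)$, the four maps $x\mapsto(x+e)/7$, $e\in\{0,t,1,3\}$, have $H=\{\mathrm{id}\}$ but do not satisfy the WSC.*

Thus the statement in [2] is false if it is read without the WSC, and Theorem 1 covers every system for which it is true.

### Previous work

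Graph-directed constructions are due to Mauldin and Williams [8], and this form of the WSC is due to Zerner [12]. Ngai and Wang [9] and Lau and Ngai [7] used finite type conditions and the associated graphs to compute dimensions of overlapping attractors. Nguyen [10] proved that the condition of [9] implies the WSC.

The only proof of Theorem 1 that I know is the one in [2, Sections 3, 5, 6]. It builds an overlap graph and generates the equations by a recursion on sets of vertices. It then adapts the central open sets of Bandt, Hung and Rao [3], using a different family of excluded neighbors for each state. Inclusion and disjointness are checked against the recursion, first for the initial equation and then for the others. Nonemptiness comes from a further open set, constructed as in Schief [11].

### What is new

The new point is to attach an open set $U(X)$ to *every* subset $X\subseteq A$: its Voronoi region inside the fixed set $E=\bigcup_{f\in F^*}f^{-1}(A)$. This simplifies the proof in three ways.

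- All the inclusion and disjointness conditions follow from two elementary rules for $U$, which need no separation hypothesis.
- The open set depends only on the set $B_k$, not on how it was produced. The overlap graph and the recursion can therefore be replaced by one set identity.
- Nonemptiness of all the open sets reduces to finding one point of $U(A)$.

Theorem 2 is also new, as far as I know. It is not used in the proof of Theorem 1.

Several ingredients are borrowed. The sets $B_k$, obtained by cutting overlaps in lexicographic order, are those of [2]. The counting bound in Step 3 is Zerner's, and the maximality argument is Schief's; both are proved here. The set $E$ is the *fast basin* of Barnsley and Vince [5], and its relation to the neighbor maps that define the central open set is noted in [4]. The formula for $U(X)$ is the classical one for extending open sets from a subspace of a metric space [6]. The computational results of [2] are not addressed here.

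## 2. Proof of Theorem 1

### Step 1. The equations

For a word $u=i_1\dots i_n$ over $\{1,\dots,m\}$, let $f_u=f_{i_1}\cdots f_{i_n}$. Write $v\prec u$ if $v$ has the same length as $u$ and is lexicographically smaller. Define
$$C_u=A\setminus\bigcup_{v\prec u}f_u^{-1}f_v(A),\qquad K_u=\overline{C_u}.$$
Each $C_u$ is open in $A$, and the empty word gives $A$ itself.

The words preceding $ui$ are the $vj$ with $v\prec u$ and $j$ arbitrary, and the $uj$ with $j<i$. Hence
$$f_i(C_{ui})=C_u\cap\Big(f_i(A)\setminus\bigcup_{j<i}f_j(A)\Big).$$
As $i$ varies, the sets in parentheses cover $A$. Taking closures gives
$$K_u=\bigcup_{i=1}^m f_i(K_{ui}),\qquad f_i(K_{ui})\subseteq\overline{A\setminus f_j(A)}\quad\text{for } j<i.\tag{2}$$

If a neighbor map $h$ is not in $H$, then $A\setminus h(A)$ is open and dense in $A$. Intersecting an open subset of $A$ with it gives an open subset with the same closure. So $K_u$ is the closure of $A\setminus\bigcup_{h\in S}h(A)$ for some $S\subseteq H$, and there are at most $2^{\#H}$ different sets $K_u$.

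List the nonempty ones as $B_1=A,B_2,\dots$. For each $B_k$ choose any word $u$ with $K_u=B_k$, and take the equation in (2), omitting empty terms. This is a system of the form (1).

### Step 2. The open sets

Let
$$E=\bigcup_{f\in F^*}f^{-1}(A).$$
Then $A\subseteq E$. For $f\in F^*$ we have $f^{-1}(E)\subseteq E$, that is, $E\subseteq f(E)$. For $X\subseteq A$ define the open set
$$U(X)=\{x\in\mathbb R^d:\ \operatorname{dist}(x,X)<\operatorname{dist}(x,E\setminus X)\},$$
where $\operatorname{dist}(x,\emptyset)=\infty$. For all $X,Y\subseteq A$ and $f\in F^*$, two rules hold:
$$f(X)\subseteq Y\ \Longrightarrow\ f(U(X))\subseteq U(Y),\tag{3}$$
$$U(X)\cap U\big(\overline{A\setminus X}\big)=\emptyset.\tag{4}$$

To prove (3), note that $E\setminus Y\subseteq f(E)\setminus f(X)=f(E\setminus X)$. So for $y\in f(U(X))$,
$$\operatorname{dist}(y,Y)\le\operatorname{dist}(y,f(X))<\operatorname{dist}(y,f(E\setminus X))\le\operatorname{dist}(y,E\setminus Y).$$

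To prove (4), put $Y=\overline{A\setminus X}$. If $x\in U(X)$, then $\operatorname{dist}(x,E)<\operatorname{dist}(x,E\setminus X)\le\operatorname{dist}(x,Y)$. If $x\in U(Y)$, then $\operatorname{dist}(x,E)=\operatorname{dist}(x,Y)$.

Now put $U_k=U(B_k)$. By (2) and (3), $f_i(U(K_{ui}))\subseteq U(K_u)$. For $j<i$ they also give
$$f_j(U(K_{uj}))\subseteq U(f_j(A)),\qquad f_i(U(K_{ui}))\subseteq U\big(\overline{A\setminus f_j(A)}\big),$$
and the right-hand sides are disjoint by (4). This is the OSC, provided the $U_k$ are nonempty.

### Step 3. The open sets are nonempty

For $x\in A$ and $n\ge0$ let
$$N(x,n)=\{g\in F^n:\ \operatorname{dist}(x,g(A))<r^n\}.$$

These sets have uniformly bounded size. To see this, choose $g_0\in F^n$ with $x\in g_0(A)$. The maps $g_0^{-1}g$, $g\in N(x,n)$, lie in the compact set $Q$ of isometries $h$ with $\operatorname{dist}(A,h(A))\le1$. By the WSC, there is an open neighborhood $V$ of $\mathrm{id}$ in the isometry group such that $V^{-1}V$ contains no neighbor map except $\mathrm{id}$. A translate $hV$ contains at most one of our maps, since $(g_0^{-1}g)^{-1}(g_0^{-1}g')=g^{-1}g'$. Finitely many translates cover $Q$, and their number is the required bound.

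Choose $a\in A$ and $\ell\ge0$ so that $N=N(a,\ell)$ has maximal size. For $f\in F^n$ we have $fN\subseteq N(f(a),n+\ell)$, so maximality forces
$$N(f(a),n+\ell)=fN.\tag{5}$$

Let $y\in E$ with $|y-a|<r^\ell$. Then $f(y)\in A$ for some $n$ and some $f\in F^n$, so $f(y)\in g(A)$ for some $g\in F^{n+\ell}$. Since $|f(y)-f(a)|<r^{n+\ell}$, equation (5) gives $f^{-1}g\in N\subseteq F^\ell$. Hence $y\in f^{-1}g(A)\subseteq A$. This shows that $\operatorname{dist}(a,E\setminus A)\ge r^\ell$, so $a\in U(A)$.

Each $B_k$ contains a nonempty open subset of $A$, and hence a piece $f(A)$. By (3), $f(a)\in U_k\cap B_k$. This proves Theorem 1. ∎

To obtain bounded open sets, intersect all the $U_k$ with a large open ball that contains $A$ and is mapped into itself by every $f_i$.

## 3. The hypotheses

This section shows that nothing has been lost in the formulation of Theorem 1.

### Proof of Theorem 2(a)

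Iterating (1) $n$ times from $B_1=A$ gives $A=\bigcup_p g_p(B_{k(p)})$. Here $p$ runs over the paths of length $n$ starting at index $1$, the map $g_p\in F^n$ is the composition along $p$, and $k(p)$ is the final index. By the OSC, the sets $g_p(U_{k(p)})$ are pairwise disjoint. Choose $\rho,R>0$ such that every $U_k$ contains a ball of radius $\rho$ lying within distance $R$ of every point of $A$.

Let $f\in N(x,n)$. The finitely many closed sets $f^{-1}g_p(A)$ cover $A$, so one of them contains a nonempty open subset of $A$. For that $p$ we have $f^{-1}g_p\in H$. In particular $g_p(A)$ meets $f(A)$. Therefore $g_p(U_{k(p)})$ contains a ball of radius $\rho r^n$ lying within distance $(1+\operatorname{diam}A+R)r^n$ of $x$.

By comparing volumes, at most $M=((1+\operatorname{diam}A+R)/\rho)^d$ paths $p$ arise in this way. Since $f\in g_pH^{-1}$, we get $\#N(x,n)\le M\cdot\#H$. We may therefore choose $a,\ell,N$ as in Step 3, and (5) holds.

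Fix $g_0\in N$, and let $h=f^{-1}g$ with $f,g\in F^n$. For all $h$ in a fixed neighborhood of $\mathrm{id}$ we have $\operatorname{dist}(a,hg_0(A))<r^\ell$. Then $gg_0\in N(f(a),n+\ell)=fN$, so $h$ lies in the finite set $Ng_0^{-1}$. Thus $\mathrm{id}$ is isolated among the neighbor maps. ∎

### Proof of Theorem 2(b)

Put $(e_1,e_2,e_3,e_4)=(0,t,1,3)$ and $f_i(x)=(x+e_i)/7$. A sequence $\omega\in\{1,2,3,4\}^{\mathbb N}$ is an *address* of the point
$$\pi_t(\omega)=\sum_{k\ge1}e_{\omega_k}7^{-k}.$$
These points form the attractor $A\subseteq[0,\frac12]$. Since $0<t<\frac12$, the only two first-level pieces that can meet are $f_1(A)$ and $f_2(A)$.

*For almost every $t$, $H=\{\mathrm{id}\}$.* We use a standard transversality estimate. Fix $\omega$, and suppose that $\pi_t(\omega)=\pi_t(\eta)$ with $\eta_1\ne\omega_1$. Then $\{\omega_1,\eta_1\}=\{1,2\}$. If $v$ is the prefix of $\eta$ of length $n\ge1$, then
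$$|\pi_t(\omega)-\pi_t(v111\dots)|\le7^{-n}.$$
The difference on the left is affine in $t$, with slope of modulus at least $\frac17-\sum_{k\ge2}7^{-k}=\frac5{42}$. So each $v$ confines $t$ to an interval of length at most $17\cdot7^{-n}$. The set of $t$ for which such an $\eta$ exists therefore has outer measure at most $17(4/7)^n$ for every $n$, and is null.

Apply this to the countably many sequences ending in $111\dots$. For almost every $t$, each of them is the only address of its point: otherwise, deleting the common prefix of two addresses would produce a pair just excluded.

Fix such a $t$ and let $h=f_u^{-1}f_v\in H$, where $u$ and $v$ have the same length. Then $f_{uw}(A)\subseteq f_v(A)$ for some word $w$. The point $\pi_t(uw111\dots)$ thus has an address beginning with $v$. Hence $v=u$ and $h=\mathrm{id}$.

*For almost every $t$, the WSC fails.* Let $j$ be an integer nearest to $7^nt$, so that $0\le j\le(7^n-1)/2$. The differences of elements of $\{0,1,3\}$ are all the integers from $-3$ to $3$. The balanced base-7 expansion of $j$ therefore gives
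$$j=\sum_{k=1}^n(c_k-c'_k)7^{n-k},\qquad c_k,c'_k\in\{0,1,3\}.$$
Let $f,g\in F^{n+1}$ be the compositions with digits $(0,c_1,\dots,c_n)$ and $(t,c'_1,\dots,c'_n)$. Then
$$f^{-1}g(x)=x+7^nt-j.$$
Almost every $t$ is irrational and has arbitrarily long blocks of zeros in base 7. For such $t$ these translations are nonzero and come arbitrarily close to $\mathrm{id}$. ∎

### Other finite type conditions

Theorem 1 also covers the other finiteness conditions that appear in [2]. Call a neighbor map $h$ *exact* if $hq=p$ for some $p,q\in F^*$. The exact maps are the vertices of the overlap graph of [2, Section 3].

**Proposition 3.** *Each of the following implies both hypotheses of Theorem 1.*

*(i) Only finitely many neighbor maps satisfy $A\cap h(A)\neq\emptyset$.*

*(ii) There is a nonempty open set $\Omega$, with $f_i(\Omega)\subseteq\Omega$ for all $i$, such that only finitely many neighbor maps satisfy $\Omega\cap h(\Omega)\ne\emptyset$.*

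*(iii) The WSC holds and only finitely many neighbor maps are exact.*

Condition (i) is called finite type in [2], and (ii) is the condition of Ngai and Wang in the form described in [1, Section 2]. That they imply the WSC is known [1, 10]; the first part of the proof follows [1].

*Proof.* (i)⇒(ii). Let $P$ be the finite set of maps in (i). Choose $\delta>0$ smaller than every positive value of $\operatorname{dist}(A,f_i^{-1}hf_j(A))$, where $h\in P$ and $1\le i,j\le m$. Suppose that $u,v$ have length $n$ and that $f_u(A)\cap f_v(A)=\emptyset$. Let $k$ be the least length at which their prefixes give disjoint pieces. Those pieces are at distance at least $\delta r^k\ge\delta r^n$, so $\operatorname{dist}(A,f_u^{-1}f_v(A))\ge\delta$. Thus (ii) holds for the open $\delta/2$-neighborhood of $A$.

(ii)⇒(iii). Every isometry $h$ close to $\mathrm{id}$ satisfies $\Omega\cap h(\Omega)\ne\emptyset$, so the WSC holds. If $hq=p$ with $p,q\in F^*$, then $p(\Omega)\subseteq\Omega\cap h(\Omega)$, so there are finitely many exact maps.

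Finally, assume (iii). It suffices to show that every $h\in H$ is exact. Write $h=f^{-1}g$ with $f,g\in F^k$, and let $p\in F^n$ satisfy $p(A)\subseteq h(A)$. Take $a,\ell,N$ from Step 3. Then $fp(a)\in g(A)$, so $fp(a)\in gq(A)$ for some $q\in F^{n+\ell}$. By (5), $gq\in fpN$. Hence $hq\in pN\subseteq F^*$. ∎
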